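\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\title{Query Bounds for Pricing Gross Substitutes:\\ Exponent $17/5$ for Two Goods and $11/3$ in the Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller posts prices for $d$ goods to a stream of buyers and sees which bundle each of them takes. The buyers have gross substitutes valuations, drawn from an arbitrary unknown distribution. We ask how many buyers the seller must see to find prices whose revenue is within $\eps$ of the optimum. For one good the answer is $\widetilde\Theta(\eps^{-3})$. For several goods, a grid search takes about $\eps^{-(d+2)}$.

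We show that the answer is $\widetilde\Theta(\eps^{-17/5})$ for two goods, and that the optimal exponent for $d$ goods is $11/3-\Theta(1/d)$. Hence $11/3$ is the smallest exponent that works for every number of goods. The algorithm rests on the fact that the parity of the purchased bundle has nonnegative mixed differences in the prices. The lower bound uses multi-demand buyers to imitate unit-demand buyers of negative mass.

The same estimator gives $\tO(T^{11/14})$ regret against an oblivious adversary for every fixed $d$. The one-good rate $T^{2/3}$ is impossible already for two goods.
\end{abstract}

\section{Introduction}

A shop sets a price for each of its goods and records what each customer buys. It never sees what the customer would have been willing to pay. With one good, the cost of learning from such data is well understood: finding an $\eps$-optimal price takes $\widetilde\Theta(\eps^{-3})$ customers, and the minimax regret over $T$ rounds is $\widetilde\Theta(T^{2/3})$ \cite{KL03,PSTW23}.

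With several goods, the literature usually assumes that aggregate demand has a convenient shape, such as linear or Lipschitz. Roth, Slivkins, Ullman and Wu \cite{RSUW17} point out that such shapes do not follow from natural assumptions on valuations. They also note that the revenue guarantees known without them are confined to one good or suffer from the curse of dimensionality. They remove the curse for welfare, which becomes concave after a change of variables. Their method does not cover revenue. More recently, Teng and Wang \cite{TW25} asked for the query complexity of multi-good pricing under further natural forms of feedback.

We study revenue when the feedback is the purchased bundle and the buyers have \emph{gross substitutes} valuations \cite{KC82}. This class includes additive, unit-demand, $k$-demand and weighted matroid rank valuations. We assume nothing about the distribution of the buyers.

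\subsection{Our Results}

Let $N_d(\eps)$ be the number of buyers needed to learn $\eps$-optimal prices for $d$ goods. Throughout, $d$ is fixed. Asymptotic notation hides constants depending on $d$, and a tilde also hides powers of logarithms whose degree depends on $d$. Table~\ref{tab} collects the bounds.
\begin{itemize}
\item For every $d$, we prove $N_d(\eps)=\tO(\eps^{-\alpha_d})$ with $\alpha_d=\frac{11d-5}{3d-1}=\frac{11}3-\frac4{9d-3}$ (Theorem~\ref{thm:upper}).
\item For every $d\ge2$, we prove lower bounds with exponents $\frac{17}5$ and $\frac{11d+2}{3d+2}=\frac{11}3-\frac{16}{9d+6}$ (Theorem~\ref{thm:lower}). The first equals $\alpha_2$. The second matches the upper bound in the limit, and also in the order of the $1/d$ correction.
\item Against an oblivious adversary, we obtain regret $\tO(T^{\alpha_d/(\alpha_d+1)})$, which is $\tO(T^{11/14})$ for all $d$ (Theorem~\ref{thm:regret}). For $d\ge3$ this beats the rate $T^{(d+1)/(d+2)}$ of a bandit algorithm on a grid.
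\end{itemize}
Two questions remain open. For each fixed $d\ge3$, our query exponents differ by $O(1/d)$. For regret, our lower bounds are $\tOm(T^{12/17})$ and $\tOm(T^{8d/(11d+2)})$, which do not match the upper bound.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Goods & Grid search & Upper bound & Lower bound\\ \hline
$d=1$ \cite{KL03,PSTW23} & $3$ & $3$ & $3$\\ \hline
$d=2$ & $4$ & $17/5$ & $17/5$\\ \hline
$d\ge3$ & $d+2$ & $\frac{11d-5}{3d-1}$ & $\max\{\frac{17}5,\frac{11d+2}{3d+2}\}$\\ \hline
$d\to\infty$ & $\infty$ & $11/3$ & $11/3$\\ \hline
\end{tabular}
\caption{Exponents of $1/\eps$ in $N_d(\eps)$.}\label{tab}
\end{table}

\subsection{Challenges}

\paragraph{Demand is a signed distribution function.} A unit-demand buyer takes good $i$ exactly when her values lie in an orthant, in suitable coordinates. Her purchase probability is thus a multivariate CDF, and CDFs can be learned on a grid from $\tO(\eps^{-3})$ queries \cite{CLM26}. The method discards every box of small mass. General substitutes demand is a combination of unit-demand bids with positive \emph{and negative} weights \cite{BK21}. A box of zero net mass can then contain a large local change in demand, so it cannot be discarded.

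\paragraph{Near-optimal prices constrain the instance.} A lower bound needs many price vectors that are all nearly optimal, each with buyers on the verge of switching. If many buyers switch to a cheaper good near such a vector, a slightly different vector earns much more. This limits how densely the candidates can be packed.

\subsection{Related work}

\paragraph{Pricing queries.} The single-good problem is treated in \cite{KL03,PSTW23}. Teng and Wang \cite{TW25} consider a unit-demand buyer with independent values, queried about one good at a time. Multi-product revenue has been studied under Lipschitz demand \cite{BZ12}, and against a finite set of prices \cite{BKS18}. We know of no earlier revenue bound for gross substitutes whose exponent is independent of $d$.

\paragraph{Learning from threshold feedback.} Our search over heavy dyadic boxes follows the CDF estimator of Castiglioni, Lunghi and Marchesi \cite{CLM26}. Our adversarial bound combines minimax duality with an information ratio, as in \cite{RVR16,BDKP15,LS19}. To bound the ratio, we run an estimator on a known reference law and use its sampling weights. This technique is due to Br\"ustle, Di Gregorio, Fusco and Leonardi \cite{BDFL26}, who developed it for bilateral trade.

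\paragraph{Substitutes demand.} Goldberg, Lock and Marmolejo-Coss\'io \cite{GLM22} learn a list of signed bids from exact demand queries. Their lower bound uses a gadget of signed bids that changes demand only locally, and our perturbations are of this kind. In our setting a query reveals the choice of a single random buyer, so negative bids must be realized by an actual population.

\section{The Learning Model}

A valuation $v:2^{[d]}\to\R$ has $v(\emptyset)=0$ and marginal values in $[0,1]$. For a vector $p$, write $p(S)=\sum_{j\in S}p_j$. The \emph{demand set} at $p$ consists of the maximizers of $v(S)-p(S)$. The valuation is \emph{gross substitutes} (GS) if raising some prices never forces the buyer to drop a good whose price is unchanged. We use the following standard facts.

\begin{fact}[\cite{FY03,Mur03,BK19}]\label{fact}
If $v$ is GS and $p\in\R^d$, then every edge of the convex hull of the demand set at $p$ adds a good, removes a good, or swaps one good for another. Unit-demand valuations are GS, and so are valuations $a(S)+g(|S|)$ with $a\in\R^d$ and $g$ concave.
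\end{fact}

In round $r$, the seller posts $p_r\in\R_{\ge0}^d$. A GS buyer $v_r$ takes a bundle $B_{v_r}(p_r)$ from her demand set and pays its price. The seller observes only the bundle. Our upper bounds hold however ties are broken. The lower bound uses the lexicographic rule, under which $B_v(p)$ is the demand at $p+(\eta,\eta^2,\dots,\eta^d)$ for infinitesimal $\eta>0$.

In the \emph{stochastic} setting, the buyers are i.i.d.\ from an unknown law $\mu$, and $R_\mu(p)$ denotes the expected payment at $p$. We define $N_d(\eps)$ as the least number of rounds after which some algorithm outputs $\hat p$ with $\E R_\mu(\hat p)\ge\sup R_\mu-\eps$ for every $\mu$. In the \emph{adversarial} setting, $v_1,\dots,v_T$ are fixed in advance. The regret is the supremum of the total revenue over fixed price vectors, minus the seller's expected revenue.

\section{Technical Overview}

This section is informal. Complete proofs follow in Sections~\ref{sec:upper}--\ref{sec:lower}.

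\paragraph{Parity is a positive measure.} Take a box of prices and sum $(-1)^{|B_v(p)|}$ over its corners with alternating signs. For a GS buyer, the result is nonnegative. It also bounds the signed mass that the box contributes to the demand for any one good. The seller can measure this quantity, and so can certify that a box is negligible.

\paragraph{Where $11/3$ comes from.} The demand for good $i$ is a signed CDF in the sheared coordinates $p_i$ and $p_j-p_i$, whereas parity measures axis-parallel boxes. Consider a sheared box of length $\ell$ in the direction $(1,\dots,1)$ and of width $\eps$. We have two options. We can search separately in $1/\ell$ slices where $p_i$ is fixed, at total cost $\ell^{-1}\eps^{-3}$. Or we can cover each box by $\ell/\eps$ axis-parallel ones, at total cost $(\ell/\eps)^2\eps^{-3}$. The two costs meet at $\ell=\eps^{2/3}$, where they equal $\eps^{-11/3}$. Using covers of width larger than $\eps$ gives the $1/d$ improvement.

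\paragraph{Both costs are real.} Our hard instances change demand by about $\eps$ inside one such sheared box. This requires unit-demand buyers of negative mass. We obtain them from an exact identity, which has an additive buyer as a side effect. Moving that buyer to a nearby location leaves only a faint trace. The seller can then either look for the box or look for the trace, and the two searches have essentially the two costs above. To pack enough boxes together, we place them on an antichain.

\section{$\tO(\eps^{-11/3})$ Queries for the Stochastic Setting}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every $d\ge1$, $N_d(\eps)=\tO(\eps^{-\alpha_d})$, where $\alpha_d=\frac{11d-5}{3d-1}$. For fixed $d$, the algorithm runs in time polynomial in $1/\eps$.
\end{theorem}

Fix a power of two $K$. The seller draws $\zeta$ uniformly from $[0,1/K)^d$ once, and then posts only prices $\zeta+x/K$ with $x\in\cX=\{0,\dots,K\}^d$. A buyer $v$ acts like the GS valuation $u(S)=K(v(S)-\zeta(S))$ facing prices $x$. Almost surely $u$ is \emph{generic}, meaning that $u(S)-u(S')\notin\Z$ whenever $S\ne S'$.

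A generic buyer has a unique demand $B_u(x)$ at each integer vector, and never buys a good priced at $K$ or more. We can therefore query any nonnegative integer vector by capping its entries at $K$.

We condition on $\zeta$, and call a law over such valuations $u$ a \emph{population}. Let $\rho_u(x)=x(B_u(x))/K$, which is at most the actual payment. By Lemma~\ref{lem:disc}, competing with $\rho_u$ on $\cX$ loses only $O(1/K)$ per round.

\subsection{The parity lemma}

Let $J\subseteq[d]$, and fix integer prices for the goods outside $J$. For a box $Q$ with integer corners and a function $f$ of the bundle, let $\Delta_Qf$ be the sum of $f(B_u(\cdot))$ over the corners of $Q$, with a factor $-1$ for each coordinate at its lower endpoint. Put $\one_i(S)=\one\{i\in S\}$ and $\chi(S)=(-1)^{|S\cap J|}$. For $Q\subset\R^J$, define $\nu(Q)=\Delta_Q\chi$. This quantity is additive under subdivision and is at most $2^d$.

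\begin{lemma}[Parity]\label{lem:parity}
Let $u$ be generic and GS.
\begin{enumerate}
\item[(i)] We have $\nu(Q)\ge0$, and $|\Delta_Q\one_i|\le\nu(Q)$ for every $i\notin J$.
\item[(ii)] Let $i\in J$, and let $E$ be a box with integer corners in the coordinates $t=p_i$ and $q_j=p_j-p_i$, $j\in J\setminus\{i\}$. If the boxes $Q_1,\dots,Q_r\subset\R^J$ have integer corners and cover $E$, then $|\Delta_E\one_i|\le\sum_s\nu(Q_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Reduce to a grid.} Let $f$ be $\chi$, or $\one_i$ with $i\notin J$. Consider an edge of the demand set at some point of $\R^J$. By genericity, it involves a good of $J$. If it swaps two goods of $J$, it does not change $f$. Otherwise the point lies on one of finitely many hyperplanes $p_j=c$, with $j\in J$ and $c\notin\Z$.

Off these hyperplanes, $f$ is constant on the demand set, because the graph of a polytope is connected. Demand sets are upper hemicontinuous, so $f(B_u(\cdot))$ is constant on each open cell of the resulting grid. Hence $\Delta_Qf$ is the sum, over the grid vertices $z\in Q$, of the \emph{local sum} at $z$. This is the alternating sum over the $2^{|J|}$ cells incident to $z$.

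\textbf{Step 2: Evaluate a local sum.} Order $J$ and let $\sigma\in\{-,+\}^J$. Move the prices of $z$ by $\sigma_j$ times successively smaller infinitesimals. The resulting bundle $B_\sigma$ is found as follows. Start with the demand set at $z$ and process the goods of $J$ in order. If the remaining bundles disagree on $j$, keep those containing $j$ when $\sigma_j=-$, and those avoiding $j$ when $\sigma_j=+$.

Call $\sigma$ \emph{decisive} if there is a disagreement at every step. If $\sigma$ is not decisive, flip its sign at the first step without disagreement. This is an involution that preserves $B_\sigma$ and reverses the sign of the term, so these terms cancel. If $\sigma$ is decisive, then $B_\sigma\cap J=\{j:\sigma_j=-\}$, so the sign of its term is $\chi(B_\sigma)$. The local sum is therefore
\[
\sum_{\sigma\text{ decisive}}\chi(B_\sigma)f(B_\sigma).
\]
For $f=\chi$, this is the number $n(z)$ of decisive vectors. In particular, $n(z)$ does not depend on the order of $J$, and it vanishes unless $z$ is a grid vertex. For $f=\one_i$, the sum has absolute value at most $n(z)$. Since $\nu(Q)=\sum_{z\in Q}n(z)$, part (i) follows.

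\textbf{Step 3: Shear.} Now let $i\in J$. An edge that changes $\one_i$ lies on a hyperplane $t=c$ or $q_j=c$ with $c\notin\Z$. So Step 1 applies in the coordinates $(t,q)$. In Step 2, perturb the $q_j$ first and $t$ last. Perturbing $q_j$ moves only $p_j$. Perturbing $t$ moves all prices in $J$, but by then the remaining bundles agree on $J\setminus\{i\}$, so it has the same effect as perturbing $p_i$. The local sum at $z$ is again at most $n(z)$ in absolute value. Summing over $z\in E$ proves (ii).
\end{proof}

The cancellation in Step 2 is a deletion--contraction argument. For a matroid, it is the one underlying the Tutte evaluation $T(2,0)$, which counts acyclic orientations in the graphic case \cite{Sta73}.

\subsection{Searching for heavy boxes}

Let $D_i(x)$ be the probability that good $i$ is bought at $x$. For $J\subseteq[d]\setminus\{i\}$, let $F_{i,J}(t,q)$ be this probability when good $i$ costs $t$, each $j\in J$ costs $t+q_j$, and all other goods cost $K$. It vanishes at $t=K$, and setting $q_j=K$ has the effect of removing $j$ from $J$. Inclusion--exclusion gives
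\[
D_i(x)=\sum_J(-1)^{|J|+1}\,\Delta_{[x_i,K]\times\prod_{j\in J}[x_j-x_i,K]}F_{i,J},
\]
where $\Delta$ again denotes the alternating sum over corners.

Split each interval into $O(\log K)$ dyadic subintervals of $[-K,K]$. Then $D_i(x)$ is a signed sum of $\tO(1)$ \emph{terms} $\Delta_{I\times Q}F_{i,J}$, each on a dyadic box where all prices are nonnegative. Let $W\le L$ be the powers of two obtained by rounding up $K^{2/(3d-1)}$ and $K^{(d+1)/(3d-1)}$. With $\beta=\alpha_d-2$,
\begin{equation}\label{eq:balance}
K/L,\quad (L/W)^2,\quad W^{d-1}\quad\text{are all }\Theta(K^{\beta-1}).
\end{equation}

For each $(i,J)$ we define two kinds of \emph{nodes}. A node has a \emph{mass} and some attached \emph{values}. In the definition of a mass, every box is first intersected with the nonnegative orthant, and goods outside $J\cup\{i\}$ cost $K$.

\paragraph{Slice nodes.} These are the pairs $(\tau,Q)$, where $\tau\in[0,K]$ is a multiple of $L$ and $Q\subseteq[-K,K]^J$ is dyadic. The mass is $\E\,\nu(Q+\tau\one)$, with $p_i=\tau$ held fixed. If $Q+\tau\one$ is nonnegative, the value $\Delta_QF_{i,J}(\tau,\cdot)$ is attached. A term with $|I|\ge L$ is the difference of two such values.

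\paragraph{Cover nodes.} These are the dyadic boxes $I\times Q$ with $I\subseteq[0,K]$, $|I|<L$, and all sides of $Q$ at least $W$. Split $I$ into pieces $I'$ of length $\min\{|I|,W\}$. The mass is
\[
\sum_{I'}\E\,\nu\Big(I'\times\prod_{j\in J}(Q_j+I')\Big),
\]
where now the prices of $J\cup\{i\}$ vary. A term on $I\times Q'$ is attached to this node if $Q$ is the smallest dyadic box containing $Q'$ whose sides are all at least $W$. Each node has $O(W^{d-1})$ attached terms.

\medskip
A node is a \emph{root} if $Q=[-K,K]^J$. Its children are the nodes obtained by halving one side of $Q$. By Lemma~\ref{lem:parity},
\begin{equation}\label{eq:dom}
\text{each value is bounded in absolute value by the mass of its node and of every ancestor.}
\end{equation}

Masses and values are \emph{tests}, that is, expressions $\varphi=\sum_sc_s\,\E f_s(B_u(x_s))$ with $|f_s|\le1$ and $x_s\in\cX$. Write $\|\varphi\|=\sum_s|c_s|$. Masses of cover nodes have $\|\varphi\|=O(L/W)$. All other tests have $\|\varphi\|=O(1)$.

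\paragraph{The procedure \textsc{Search}.} Ask for the mass of every root. Whenever an answer exceeds $2/K$, \emph{mark} that node, and ask for its values and for the masses of its children. Estimate all values of unmarked nodes by zero. Add up the terms to obtain estimates $\widehat D_i(x)$.

\begin{lemma}[\textsc{Search} guarantees]\label{lem:search}
Let $\Phi$ be the set of tests asked in a run of \textsc{Search}.
\begin{enumerate}
\item[(i)] If, for some population, every answer is within $1/K$ of the truth, then $\sum_{\varphi\in\Phi}\|\varphi\|^2=\tO(K^\beta)$.
\item[(ii)] If, for some population, every answer is within $\delta$ of the truth, then $|\widehat D_i(x)-D_i(x)|=\tO(1/K+\delta)$ for that population and all $i,x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), a marked node has mass above $1/K$. For a fixed $\tau$ and fixed side lengths, the masses of the slice nodes sum to at most $2^d$. So $\tO(K^2/L)$ slice nodes are marked.

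For fixed side lengths, the boxes defining the masses of the cover nodes contain almost every point at most $2^d$ times, because $|Q_j+I'|\le2|Q_j|$. These masses thus sum to at most $4^d$, and $\tO(K)$ cover nodes are marked. There are $O(K)$ roots. The total is $\tO\big(K^2/L+K(L/W)^2+KW^{d-1}\big)$, which is $\tO(K^\beta)$ by \eqref{eq:balance}.

In (ii), the values of marked nodes are known to within $\delta$. For an unmarked node, follow any path to it from a root. The first unmarked node on the path was tested, so its mass is at most $2/K+\delta$. By \eqref{eq:dom}, this also bounds the values that we replaced by zero. Each $D_i(x)$ involves $\tO(1)$ values.
\end{proof}

\subsection{Proving the query bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
To estimate a test $\varphi$, post $x_s$ with probability $|c_s|/\|\varphi\|$ and record $\|\varphi\|\operatorname{sign}(c_s)f_s(B)$. By Hoeffding's inequality, $O(\|\varphi\|^2K^2\log K)$ fresh buyers per test make all answers accurate to $1/K$, with probability at least $1-1/K$. By Lemma~\ref{lem:search}, \textsc{Search} then uses $\tO(K^{\beta+2})$ buyers. We abort if it exceeds this budget.

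Output the prices corresponding to a maximizer of $\sum_ix_i\widehat D_i(x)$ over $\cX$. By Lemmas~\ref{lem:search} and~\ref{lem:disc}, the expected loss is $\tO(1/K)$. It remains to choose $K=\tO(1/\eps)$.
\end{proof}

\section{$\tO(T^{11/14})$ Regret for the Adversarial Setting}\label{sec:regret}

\begin{theorem}\label{thm:regret}
For every $d$, some algorithm has regret $\tO(T^{\alpha_d/(\alpha_d+1)})$ against every sequence of GS buyers fixed in advance.
\end{theorem}

The algorithm is the solution of a finite game, and we make no claim about its running time. For a population $\mu$, let $P_\mu(x)$ be the law of the bundle at $x$, and let $\rho_\mu(x)=\E_{u\sim\mu}\rho_u(x)$.

\begin{lemma}[Detection]\label{lem:detect}
For every population $\mu_0$ there is a distribution $\pi$ on $\cX$ such that, for all populations $\mu$ and all $y\in\cX$,
\[
|\rho_\mu(y)-\rho_{\mu_0}(y)|\le\tO\Big(\frac1K+\sqrt{K^\beta\,\E_{x\sim\pi}\|P_\mu(x)-P_{\mu_0}(x)\|_1^2}\Big).
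\]
\end{lemma}

\begin{proof}
Run \textsc{Search} with the exact answers of $\mu_0$, and let $Z=\sum_{\varphi\in\Phi}\|\varphi\|^2=\tO(K^\beta)$. For every test $\varphi\in\Phi$ and every $s$, let $\pi$ put weight $\|\varphi\||c_s|/Z$ on $x_s$. By Cauchy--Schwarz, each $\varphi\in\Phi$ satisfies
\[
|\varphi(\mu)-\varphi(\mu_0)|^2\le Z\,\E_{x\sim\pi}\|P_\mu(x)-P_{\mu_0}(x)\|_1^2 .
\]
Now apply Lemma~\ref{lem:search}(ii) to this run, once for $\mu$ and once for $\mu_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regret}]
Identify generic buyers who have the same demand on $\cX$. The seller then plays a finite game against an adversary who picks $u_1,\dots,u_T$ and a comparator $y\in\cX$. By the minimax theorem, it suffices to bound the expected regret when $(u_1,\dots,u_T,y)$ is drawn from a known prior.

In round $r$, let $\mu_r$ be the law of $u_r$ given the retained observations, and let $\mu_r^y$ be its law given $y$ as well. With probability $1/K$, post a sample from the distribution $\pi$ for $\mu_r$ and retain the observation. Otherwise, post a maximizer of $\rho_{\mu_r}$ and discard the observation. The conditional expected regret of the round is at most
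\[
\frac dK+\E_y\big[\rho_{\mu_r^y}(y)-\rho_{\mu_r}(y)\big].
\]
Let $\mathcal I_r$ be the conditional mutual information between $y$ and what is retained in round $r$. Pinsker's inequality gives
\[
\E_y\E_{x\sim\pi}\|P_{\mu_r^y}(x)-P_{\mu_r}(x)\|_1^2\le2K\mathcal I_r .
\]
By Lemma~\ref{lem:detect} and Jensen's inequality, the round costs $\tO\big(1/K+\sqrt{K^{\beta+1}\mathcal I_r}\big)$.

The chain rule gives $\sum_r\E\,\mathcal I_r\le\log|\cX|$. Including discretization, the regret is therefore $\tO\big(T/K+\sqrt{K^{\beta+1}T}\big)$. Take $K=\Theta(T^{1/(\beta+3)})$.
\end{proof}

\section{Separation Between One and Several Goods}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $d\ge2$, $N_d(\eps)=\tOm(\eps^{-17/5})$ and $N_d(\eps)=\tOm(\eps^{-(11d+2)/(3d+2)})$. Consequently, even for i.i.d.\ buyers, the minimax regret is $\tOm(T^{12/17})$ and $\tOm(T^{8d/(11d+2)})$.
\end{theorem}

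Adding worthless goods shows that $N_d$ is nondecreasing in $d$. For $d\le6$, the first bound implies the second. It thus suffices to treat $d=2$ and $d\ge7$.

Name the goods $0,1,\dots,k$, where $k=d-1$, and call $q_j=p_j-p_0$ the \emph{gaps}. We identify a buyer with the map sending each price vector to the point mass on her bundle, and we extend this linearly to signed mixtures. Identities between such maps need only be checked at prices without ties, since the tie-breaking rule is a limit.

\subsection{Imitating a negative buyer}

For $\theta\in[0,\frac12]^k$ and a \emph{level} $t\in[0,\frac12]$, let $a=(t,t+\theta_1,\dots,t+\theta_k)$. Let $U(\theta,t)$ be the unit-demand buyer with these values, and $A(\theta,t)$ the additive one. Put $U(\theta)=U(\theta,\frac12)$. Let $X(\theta,t)$ have valuation $a(S)+(\frac12-t)\one\{S\ne\emptyset\}$. All of these are GS with marginal values in $[0,1]$. They satisfy
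\begin{equation}\label{eq:negative}
-U(\theta,t)=X(\theta,t)-A(\theta,t)-U(\theta).
\end{equation}
Indeed, if $a_j>p_j$ for some $j$, then $X(\theta,t)$ agrees with $A(\theta,t)$, and $U(\theta)$ agrees with $U(\theta,t)$. Otherwise, $X(\theta,t)$ agrees with $U(\theta)$, and the other two buy nothing. When an interval appears in place of $t$, the level is uniform on that interval.

\subsection{The hard family}

Let $s$ be a large even perfect square, and let $\gamma=1/\log s$. Asymptotics refer to $s\to\infty$. In the space of gaps we place $C$ \emph{clusters}, with centers $z(1),\dots,z(C)$. Each cluster contains \emph{sites}, which are candidate optimal gaps, and \emph{atoms}, which are locations of buyers. The parameters are a mesh $w$, a cluster radius $W$, a length $\ell$ and a mass $m$.

\paragraph{Two goods.} Let $n=s^2$, $w=s^{-5}$, $W=s^{-3}$, $\ell=s^{-2}$ and $m=\gamma w$. Let $C=\lfloor0.004/W\rfloor$ and $z(c)=0.23+10Wc$. The sites are $z(c)+w\xi$ for $\xi\in\{0,\dots,n/2\}$. The atoms are $z(c)+w(\omega-\frac12)$ for $\omega\in\{0,\dots,n/2+2\}$.

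\paragraph{At least seven goods.} Let
\[
n=s^{k-1},\quad C=s^2\sqrt n,\quad W=\frac{\gamma^2}{Cn},\quad w=\frac W{4ks},\quad \ell=W\sqrt n,\quad m=\frac{\gamma^2w}s.
\]
Let $b=0.04/C$ and $z_j(c)=0.23+cb+10Wjc$. Since $k\ge6$, we have $WC=o(b)$. The sites are $z(c)+w\xi$ for $\xi\in\{0,\dots,s\}^k$ with $\sum_j\xi_j=s$. The atoms are $z(c)+w(\omega-\frac12\one)$ for $\omega\in\{-ks,\dots,s+2\}^k$ with $s\le\sum_j\omega_j\le s+2k$.

\medskip
Let $\mathcal V$ be the set of all atoms, and put $z_0(c)=0$. Both constructions have the following properties.
\begin{enumerate}
\item[(H1)] For any two goods $j\ne l$, the numbers $z_j(c)-z_l(c)$, $c\in[C]$, are at least $10W$ apart.
\item[(H2)] Each cluster has $\Theta(n)$ sites and $\Theta(n)$ atoms. They lie in $[0.22,0.28]^k$, within sup-distance $W$ of the center. For each site $y$ and each $e\in\{0,1\}^{\{0,\dots,k\}}$, the point $\theta^e$ with $\theta^e_j=y_j-\frac w2+w(e_j+e_0)$ is an atom.
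\item[(H3)] The ratio $\ell/W$ is an integer tending to infinity, $\ell\to0$, and $n(W/\ell)^2=O(1)$. Both $Cm/\ell$ and $M:=m|\mathcal V|$ are $O(\gamma)$.
\end{enumerate}

\paragraph{The base population.} The population $\mu_0$ contains the following buyers.
\begin{enumerate}
\item[(a)] Mass $m$ on $U(\theta)$, for each atom $\theta$.
\item[(b)] For each cluster $c$, additive buyers whose value vectors have density $m/(\ell W^k)$ on the \emph{tube} $\{a:a_0\in[0.05,0.15],\ |a_j-a_0-z_j(c)|\le2W\text{ for all }j\}$.
\item[(c)] Mass $\gamma$, spread uniformly over the additive buyers with values in $\{0,1\}^d$.
\end{enumerate}
These have total mass $o(1)$. The remaining mass is chosen by the next lemma, which is proved in Section~\ref{sec:flat}.

\begin{lemma}[Flattening]\label{lem:flat}
Parts \textup{(a)--(c)} can be completed to a population $\mu_0$ of GS buyers with the following property. Every $p$ with $p_0\in[0.1,0.11]$ whose gaps form a site satisfies $R_{\mu_0}(p)\ge\sup R_{\mu_0}-o(m)$, uniformly in $p$.
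\end{lemma}

\paragraph{The alternatives.} An \emph{alternative} is a pair $\kappa=(y,\tau)$, where $y$ is a site and $\tau\in\ell\Z\cap[0.1,0.11]$. There are $\Theta(Cn/\ell)$ alternatives. With $I^+=[\tau+\ell,\tau+2\ell]$ and $I^-=[\tau-2\ell,\tau-\ell]$, define
\[
Z_\kappa=\sum_e(-1)^{|e|+1}\big[U(\theta^e,I^+-we_0)-U(\theta^e,I^--we_0)\big].
\]

\begin{claim}\label{cl:strong}
The signed demand $Z_\kappa$ vanishes outside $S_\kappa=\{p:\|q-y\|_\infty\le3w,\ |p_0-\tau|\le3\ell\}$. Its revenue at $p_0=\tau$, $q=y$ is at least $1/5$.
\end{claim}

\begin{proof}
Fix a level $t\in I^\pm$, and consider the buyers $U(\theta^e,t-we_0)$. Flipping $e_j$ changes only the value of good $j$, by $w$. Suppose that for $e=0$ the surplus of some good $j$ is more than $2w$ below that of another good. Then $j$ is never the favorite, and flipping $e_j$ cancels the terms in pairs. So $Z_\kappa(p)\ne0$ forces $\|q-y\|_\infty\le3w$.

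Assume this, and assume also $|p_0-\tau|>3\ell$. Then either none of the buyers in $Z_\kappa$ purchases or all of them do. In both cases the terms for $I^+$ and $I^-$ cancel.

At $p_0=\tau$ and $q=y$, exactly the buyers from $I^+$ purchase. The one with $e=0$ takes good $0$, and every other one pays $p_0+y_1+o(1)$. The signs sum to $0$ over all $e$ and to $1$ over $e\ne0$. The revenue is thus $y_1+o(1)\ge1/5$.
\end{proof}

The $2^d$ negative terms of $Z_\kappa$ cannot be subtracted from $\mu_0$ directly. We rewrite them using \eqref{eq:negative}, and then blur the additive buyer. To blur $A(\theta,I)$, split $I$ into pieces of length $W$ and choose a piece $I'$ uniformly. Draw the value of each good $j$ \emph{independently} and uniformly from $I'+\theta_j$, with $\theta_0=0$. Call the resulting additive buyer $\widetilde A(\theta,I)$.

Let $\widetilde Z_\kappa$ be $Z_\kappa$ with each negative term $-U(\theta,I)$ replaced by $X(\theta,I)-\widetilde A(\theta,I)-U(\theta)$. Set
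\[
\mu_\kappa=\mu_0+2^{-d}m\,\widetilde Z_\kappa .
\]
The values of $\widetilde A(\theta,I)$ have density at most $1/(\ell W^k)$ and lie in the tube of the cluster of $\theta$. So parts (a) and (b) of $\mu_0$ absorb all the negative mass, and $\mu_\kappa$ is a population. By \eqref{eq:negative}, the demand of $\widetilde Z_\kappa$ is $Z_\kappa+E_\kappa$, where $E_\kappa$ is the sum of the $2^d$ differences $A(\theta,I)-\widetilde A(\theta,I)$.

\begin{claim}\label{cl:weak}
At every price $p$, we have $\|E_\kappa(p)\|_1=O(W/\ell)$, and $E_\kappa(p)\ne0$ for only $O(n)$ alternatives.
\end{claim}

\begin{proof}
Condition on the piece $I'$. Under $A$ and under $\widetilde A$, the value of good $j$ is uniform on $I'+\theta_j$. The decision about $j$ is deterministic unless $p_j\in I'+\theta_j$. The two laws of the bundle therefore agree unless this happens for two goods $j\ne l$.

Only $O(1)$ of the $\ell/W$ pieces have this property, which gives the first bound. If some piece has it, then $p_j-p_l$ is within $3W$ of $z_j(c)-z_l(c)$, and $p_j$ is within $3\ell$ of $\tau+z_j(c)$. By (H1), this leaves $O(1)$ choices for the cluster and for $\tau$. Each cluster has $O(n)$ sites.
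\end{proof}

\subsection{Flattening the revenue}\label{sec:flat}

Let $h_\theta(q)=q_j$, where $j\in[k]$ minimizes $q_j-\theta_j$. When $p_0<\frac12$, the buyer $U(\theta)$ pays $p_0+g_\theta(q)$. Here $g_\theta(q)=0$ if she takes good $0$, which away from ties means $q\ge\theta$ coordinatewise, and $g_\theta(q)=h_\theta(q)$ otherwise.

\begin{claim}\label{cl:gaps}
There are $\lambda\ge0$ with $\lambda=o(1)$ and functions $\psi_1,\dots,\psi_k$ with Lipschitz constant $o(1)$ such that
\[
H(q)=G(q)+\sum_j\psi_j(q_j),\qquad\text{where}\quad G(q)=m\sum_{\theta\in\mathcal V}g_\theta(q)+\lambda\min_jq_j,
\]
is at most $o(m)$ on $[0.1,0.4]^k$ and at least $-o(m)$ at every site.
\end{claim}

\begin{proof}
For two goods, take $\lambda=0$. The atoms are at least $w$ apart and at least $w/2$ from every site. Hence $|G(q)-G(y)|\le\Lambda|q-y|$ for every site $y$ and every $q$, with $\Lambda=O(\gamma)$. The function $\psi_1(q)=\max_y\{-G(y)-\Lambda|q-y|\}$ gives $H\le0$ everywhere and $H\ge0$ at the sites.

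Now let $k\ge6$, and take $\lambda=\gamma m/W$. The parameters satisfy
\begin{equation}\label{eq:scales}
M=o(\lambda),\qquad\lambda=o(\gamma),\qquad\lambda W=o(m),\qquad sm=o(\gamma w),\qquad sm=o(\lambda b).
\end{equation}

\textbf{Step 1: Switching among goods $1,\dots,k$ matters little.} We claim that, for every $c$ and $q$, with $\varrho=\|q-z(c)\|_\infty$,
\begin{equation}\label{eq:rough}
m\sum_{\theta\in\mathcal V}|h_\theta(q)-h_\theta(z(c))|=O\big(M(W+\varrho)\big).
\end{equation}
Write $h_\theta(q)=\min_j(q_j-\theta_j)+\theta_{j^*}$, where $j^*$ is the minimizer. The first summand is $1$-Lipschitz. The second changes by $O(WC)$, since the coordinates of an atom differ by $O(WC)$. It changes only if some $\theta_j-\theta_l$ is within $2\varrho$ of $z_j(c)-z_l(c)$. By (H1), this involves $O(1+\varrho/W)$ clusters, each of mass $M/C$. This proves \eqref{eq:rough}.

\textbf{Step 2: Define the corrections.} Let
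\[
V_c=m\sum_{\theta\text{ in clusters }\ge c}h_\theta(z(c))+\lambda\min_jz_j(c).
\]
By \eqref{eq:rough} and \eqref{eq:scales}, $V_{c+1}-V_c=(1+o(1))\lambda b$. Put $r_c(\xi)=mz_1(c)\big(\frac32(\xi-\frac sk)+\frac1k\big)$, and define the $\gamma$-Lipschitz functions
\[
\psi_j(x)=\max_{c\in[C],\ \xi\in\{0,\dots,s\}}\Big\{-\frac{V_c}k+r_c(\xi)-\gamma\,|x-z_j(c)-w\xi|\Big\}.
\]

Consider a site $y$ in cluster $c$. All atoms of lower clusters take good $0$, and no atom of a higher cluster does. Exactly one atom of cluster $c$ does, namely the one with $\omega=\xi$. So $G(y)=V_c-mz_1(c)+o(m)$. Since $\sum_j\psi_j(y_j)\ge-V_c+mz_1(c)$, we get $H(y)\ge-o(m)$.

\textbf{Step 3: Bound $H$ at an arbitrary point.} Given $q$, let $(c_j,\xi_j)$ attain the maximum in $\psi_j(q_j)$. Put
\[
c=\min_jc_j,\qquad D=b\sum_j(c_j-c),\qquad\delta=\sum_j|q_j-z_j(c_j)-w\xi_j|.
\]
Then $\|q-z(c)\|_\infty=O(W+\delta+D)$. We use three estimates.

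First, an atom of a cluster $c'<c$ takes good $0$ unless $\delta\ge(c-c')b/2$. So the lower clusters contribute $O(M\delta)$ to $G(q)$.

Second, $\min_jq_j\le\min_jz_j(c)+W+\delta+o(D)$. This is immediate if $D=0$. Otherwise, use a coordinate with $c_j=c$, together with $WC=o(b)$ and $b\le D$.

Third, $\frac1k\sum_jV_{c_j}\ge V_c+\lambda D/(2k)$.

Combining these with \eqref{eq:rough} and \eqref{eq:scales} gives
\[
H(q)\le o(m)+\sum_jr_{c_j}(\xi_j)-m\sum_{\substack{\theta\text{ in cluster }c\\\text{taking good }0}}h_\theta(q)-\frac\gamma2\,\delta-\frac\lambda{4k}\,D.
\]
The first sum is $O(sm)$. By \eqref{eq:scales}, $H(q)<0$ if $\delta\ge w/2$ or $D>0$.

In the remaining case, all $c_j$ equal $c$, and the atom indexed by $\omega$ takes good $0$ exactly when $\omega\le\xi$. For each such atom, $h_\theta(q)=(1+o(1))z_1(c)$. With $h=\sum_j\xi_j-s$, the first sum equals $mz_1(c)(1+\frac32h)$. This is negative if $h<0$. If $h\ge0$, then every $\omega\le\xi$ with $\sum_j\omega_j=s$ and $\omega\in\Z^k$ indexes an atom. There are $\binom{h+k-1}{k-1}\ge1+2h$ such vectors. Thus $H(q)\le o(m)$ for $h=0$, and $H(q)<0$ for $h\ge1$.
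\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
For each good, add mass $1/(2d)$ of buyers who want only that good. Their value exceeds $x$ with probability $\min\{1,x_0/x\}$ for $x<x_1$, and with probability $0$ for $x\ge x_1$. Take $[x_0,x_1)=[0.08,0.12)$ for good $0$ and $[0.3,0.4)$ for the others. The revenue from these buyers is maximal on the product of these intervals, which contains all prices in the lemma. It is smaller by a positive constant outside
\[
\mathcal P=[0.05,0.15]\times[0.25,0.45]^k.
\]
All other buyers who ever pay will have total mass $o(1)$. So only prices in $\mathcal P$ matter, and there $q\in[0.1,0.4]^k$.

Let $\phi$ be $\Lambda$-Lipschitz on a subinterval of $[0.05,0.45]$, and let it vanish at the left endpoint. Then $(\Lambda+\phi(x))/x$ is nonnegative and nonincreasing. On that interval, it is the tail of a measure of mass $O(\Lambda)$ on thresholds in $[0,\frac12]$. We use such measures in two ways.

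Buyers who want only good $j$, and value it at the threshold, add $\Lambda+\phi(p_j)$ to the revenue. Unit-demand buyers who value good $0$ at $\frac12$, and good $j$ at $\frac12$ plus the threshold, add $\Lambda+\phi(q_j)+O(\Lambda)p_0$ on $\mathcal P$.

Use the second kind to add the functions $\psi_j(q_j)$ of Claim~\ref{cl:gaps}, up to constants and a multiple of $p_0$. Also add mass $\lambda$ of unit-demand buyers who value each of the goods $1,\dots,k$ at $\frac12$. They pay $p_0+\min_jq_j$ on $\mathcal P$.

Each value in part (b) has marginal density $O(Cm/\ell)=o(1)$. So the revenue of parts (b) and (c), together with all the multiples of $p_0$, is a sum of $o(1)$-Lipschitz functions of single prices. Cancel it using buyers of the first kind. Put the remaining mass on the zero valuation.

On $\mathcal P$, the total revenue is now a constant, plus $H(q)$, plus the revenue of the buyers from the first paragraph. Claim~\ref{cl:gaps} completes the proof.
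\end{proof}

\subsection{Proving the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $c_d=2^{-d}/6$. By Lemma~\ref{lem:flat} and Claims~\ref{cl:strong} and~\ref{cl:weak}, we have $\sup R_{\mu_\kappa}\ge\sup R_{\mu_0}+c_dm$. Outside $S_\kappa$, we have $R_{\mu_\kappa}\le\sup R_{\mu_0}+o(m)$.

Consider an algorithm that uses $T$ rounds and has expected loss at most $\eps\le c_dm/4$. Under $\mu_\kappa$, its output lies in $S_\kappa$ with probability at least $\frac12$. Each price lies in $O(1)$ of the sets $S_\kappa$. So under $\mu_0$ this probability is $o(1)$ on average over $\kappa$. By Pinsker's and Jensen's inequalities, the divergence $\mathrm{KL}(\mathbb P_0\|\mathbb P_\kappa)$ between the transcripts is $\Omega(1)$ on average over $\kappa$.

At any price $p$, no buyer takes a good priced at $1$ or more. By part (c), every bundle of the other goods has probability at least $2^{-d}\gamma$ in every instance. Bounding KL by $\chi^2$ and using both claims and (H3),
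\[
\sum_\kappa\mathrm{KL}\big(P_{\mu_0}(p)\,\|\,P_{\mu_\kappa}(p)\big)=O\Big(\frac{m^2}\gamma\big(1+n(W/\ell)^2\big)\Big)=O\Big(\frac{m^2}\gamma\Big).
\]
The chain rule now gives $T=\Omega\big(\gamma\,Cn/(\ell m^2)\big)$.

Choose the largest admissible $s$ with $\eps\le c_dm/4$, so that $\eps=\Theta(m)$. For two goods, $m=\widetilde\Theta(s^{-5})$ and $Cn/\ell=\Theta(s^7)$. Hence $T=\tOm(s^{17})=\tOm(\eps^{-17/5})$.

For $d\ge7$, we have $m=\widetilde\Theta(n^{-3/2}s^{-4})$ and $Cn/\ell=\widetilde\Theta(n^{5/2}s^4)$. Hence $T=\tOm(n^{11/2}s^{12})$. Since $n=s^{d-2}$, the exponent of $1/\eps$ is
\[
\frac{11(d-2)/2+12}{3(d-2)/2+4}=\frac{11d+2}{3d+2}.
\]

Finally, an algorithm with regret $\eps T$ shows that $N_d(\eps)\le T$: it suffices to output the prices of a uniformly random round. So a query lower bound with exponent $\alpha$ gives regret $\tOm(T^{1-1/\alpha})$.
\end{proof}

\appendix
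\section{The Discretization Lemma}

Giving larger discounts to more expensive goods is a standard rounding device, credited to Nisan (see \cite{CHK07}). For GS buyers, demand flows toward the larger discounts \cite{SHA16}. This allows a mesh of the same order as the error.

\begin{lemma}\label{lem:disc}
For every $p\in\R^d_{\ge0}$ and every $\zeta$, there is $x\in\cX$ with the following property. For every GS buyer $v$ whose rescaling $u$ is generic, and every $B$ in her demand set at $p$, we have $\rho_u(x)\ge p(B)-O(1/K)$.
\end{lemma}

\begin{proof}
Let $\bar p=K(p-\zeta)$, so that $B$ is demanded by $u$ at $\bar p$. Give the goods distinct ranks $1,\dots,d$ in nondecreasing order of $\bar p$. If $\bar p_j\ge d+1$, put $x_j=\lfloor\bar p_j\rfloor-\operatorname{rank}(j)$ and $\tilde p_j=\bar p_j$. Otherwise, put $x_j=d+1$ and $\tilde p_j=0$. The discount $\delta=\bar p-x$ has two properties: $\delta_j<0$ implies $\tilde p_j=0$, and $\delta_j>\delta_l$ implies $\tilde p_j\ge\tilde p_l$.

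Follow the prices $\bar p-\theta\delta$ as $\theta$ goes from $0$ to $1$, starting with the bundle $B$. At $\theta=0$ and at each later breakpoint, walk along edges of the current demand set that strictly increase $\delta(\cdot)$, until reaching a maximizer of $\delta(\cdot)$. That bundle remains demanded up to the next breakpoint.

By Fact~\ref{fact}, each step adds a good, removes a good with $\delta_j<0$, or replaces $l$ by $j$ with $\delta_j>\delta_l$. No such step decreases $\tilde p(\cdot)$. The walk ends at the unique demand $B_u(x)$. Therefore
\[
x(B_u(x))\ge\tilde p(B)-d(d+1)\ge\bar p(B)-2d(d+1).
\]
Since $\bar p(B)\ge Kp(B)-d$, the bound follows. Capping $x$ at $K$ changes neither the bundle nor its price.
\end{proof}

\end{document}
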